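\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{conge}[teo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathrm B}
\newcommand{\E}{\mathrm E}
\newcommand{\et}[1]{\eta^{(#1)}}

\begin{document}

\title[A Conjecture of De Giorgi by Rescaling]
{The Distance Function and a Conjecture of De~Giorgi: A Proof by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De~Giorgi conjectured that, for large $k$, no singularity forms along the gradient flow of
$$
\int_M 1+|\nabla^k\eta|^2\,d\mu\,,
$$
where $\eta$ is the squared distance from a compact $n$--dimensional submanifold $M$ of $\R^{n+m}$. Eminenti and Mantegazza proved this for $k>[n/2]+2$, together with subconvergence to a critical point. We give a short proof of their theorem, in the same range and in every codimension. One rescaling argument and the linear Schauder estimate replace the explicit first variation, the evolution equations of the curvature, and the Sobolev and interpolation inequalities on the moving manifold.
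\end{abstract}

\maketitle

\section{Introduction}

In~\cite[Congettura~2, p.~267]{DG} Ennio De~Giorgi proposed a family of higher order flows of submanifolds which he expected to stay regular forever. Such flows need not preserve embeddedness, so we follow~\cite{EM} and state the problem for immersions.

Let $M$ be a closed $n$--dimensional manifold and $\varphi:M\to\R^{n+m}$ a smooth immersion, with induced metric $g$ and volume measure $\mu$. Given $p\in M$, let $\eta$ be the squared distance from the embedded image of a small neighborhood of $p$, and let $\nabla^k\eta$ be its $k$--th Euclidean differential at $\varphi(p)$. The functional is
$$
\G_k(\varphi)=\int_M 1+|\nabla^k\eta|^2\,d\mu\,.
$$
We take $M$ connected. Otherwise the components move independently, and what follows applies to each of them.

\begin{conge}[De Giorgi]
If $k>n+1$, the gradient flow of $\G_k$ starting from any smooth immersion remains smooth for all times.
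\end{conge}

Eminenti and Mantegazza~\cite{EM} proved the conjecture under the weaker assumption $k>[n/2]+2$, which is equivalent to $2k-4>n$. They also showed that the flow subconverges to a critical point. Their proof expresses $\nabla^k\eta$ recursively through the covariant derivatives of the second fundamental form, and takes the first variation from Ambrosio and Mantegazza~\cite{AM}. It then follows the scheme of~\cite{M}: the Michael--Simon inequality gives interpolation inequalities which are uniform in time, and these control the evolution of the $L^2$ norms of all the derivatives of the curvature. We know of no other proof.

The argument given here needs none of these computations. Suppose that the derivatives of $\eta$, up to a fixed order, become unbounded, and dilate the flow so that their largest size so far is one. The dilated flow is locally a graph solving a parabolic system with controlled coefficients, so the Schauder estimate provides a smooth limit. Since $2k-4>n$, the dilations send $\int|\nabla^k\eta|^2\,d\mu$ to zero. The limit is therefore flat, against the normalization.

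This way of combining a blow--up with Schauder estimates comes from White's local regularity theorem for mean curvature flow~\cite{W}. Blow--ups have also been used to exclude singularities of higher order gauge theoretic flows in subcritical dimensions, see~\cite{K,S}. The local graph representation goes back to Langer~\cite{L}.

We quote three general results, each stated where it is needed: short time existence for parabolic systems, the interior Schauder estimate for linear systems, and compactness of immersions having all the derivatives of the curvature bounded. Results of the first and third kind are needed in the earlier proof too. No statement of~\cite{AM,EM,M} is used.

Section~\ref{dist} contains the facts about the distance function. In Section~\ref{flow} we set up the flow and prove the main result, Theorem~\ref{main}.

\section{The Derivatives of the Squared Distance Function}\label{dist}

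We write $\nabla$ for derivatives in $\R^{n+m}$ and $\partial$ for derivatives in a chart of $M$. Tensors carry the Euclidean norm of their components, and $D_r\subset\R^n$ is the open disc of radius $r$ centered at the origin. The tangential and normal parts of $v\in\R^{n+m}$ are
$$
v^\top=g^{il}\langle v,\partial_l\varphi\rangle\,\partial_i\varphi\,,\qquad v^\perp=v-v^\top,
$$
and $\B_{il}=(\partial_{il}\varphi)^\perp$ is the second fundamental form. We fix $k\geq3$.

By the tubular neighborhood theorem, $\eta$ is smooth near $\varphi(p)$. Moreover, if $q$ is close to $p$ and $\nu$ is a small normal vector at $q$, the point of the submanifold nearest to $\varphi(q)+\nu$ is $\varphi(q)$. Thus $x\mapsto|x-\varphi(q)|^2$ touches $\eta$ from above at $\varphi(q)+\nu$, and
\begin{equation}\label{grad}
\nabla\eta(\varphi(q)+\nu)=2\nu\,.
\end{equation}
We set $\et j=\nabla^j\eta\circ\varphi$. This is a function on $M$ whose values are symmetric $j$--linear forms on $\R^{n+m}$. Its norm is invariant under rigid motions and reparametrizations, and
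\begin{equation}\label{scal}
\et j[\lambda\varphi]=\lambda^{2-j}\,\et j[\varphi]\qquad\text{for }\lambda>0\,.
\end{equation}

\begin{prop}\label{struct}
For every $j\geq3$ we have, in any chart,
\begin{equation}\label{affine}
\et j=a_j(\partial\varphi)\,\partial^{j-1}\varphi+b_j(\partial\varphi,\dots,\partial^{j-2}\varphi)\,,
\end{equation}
where the linear map $a_j$ and the tensor $b_j$ are universal smooth functions, defined whenever $\partial\varphi$ has rank $n$. Moreover, for every symmetric $(j-1)$--tensor $Z$ on $\R^n$ with values in $\R^{n+m}$,
\begin{equation}\label{coerc}
2|Z^\perp|\leq|\partial\varphi|^{j-1}\,|a_j(\partial\varphi)Z|\,.
\end{equation}
\end{prop}

\begin{proof}
The chain rule gives
\begin{equation}\label{chain}
\et j(\partial_i\varphi,\,\cdot\,)=\partial_i\et{j-1}.
\end{equation}
By~\eqref{grad} we have $\et1=0$, so $\et2$ annihilates tangent vectors. Differentiating~\eqref{grad} with respect to $\nu$, we then find that $\et2v=2v^\perp$, and that for $j\geq3$ the form $\et j$ vanishes when all its arguments are normal. Splitting one argument at a time, we get for $j\geq 3$
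$$
\et j(v_1,\dots,v_j)=\sum_{h=1}^j\et j(v_1^\perp,\dots,v_{h-1}^\perp,v_h^\top,v_{h+1},\dots,v_j)\,.
$$
Each term has a tangent argument. Hence, by~\eqref{chain}, $\et j$ is a linear function of $\partial\et{j-1}$ with coefficients depending smoothly on $\partial\varphi$. As $\et2$ is a smooth function of $\partial\varphi$, formula~\eqref{affine} follows by induction.

Now differentiate $j-1$ times the identity $\nabla\eta\circ\varphi=0$. The result is
$$
\et j(\partial_{i_1}\varphi,\dots,\partial_{i_{j-1}}\varphi,\,\cdot\,)+2(\partial_{i_1\dots i_{j-1}}\varphi)^\perp+\dots=0\,,
$$
where the omitted terms contain only $\et3,\dots,\et{j-1}$ and $\partial\varphi,\dots,\partial^{j-2}\varphi$. By~\eqref{affine}, they do not depend on $\partial^{j-1}\varphi$. At a given point we can add any $Z$ to $\partial^{j-1}\varphi$ while keeping the lower derivatives fixed. Therefore
$$
(a_jZ)(\partial_{i_1}\varphi,\dots,\partial_{i_{j-1}}\varphi,\,\cdot\,)=-2Z^\perp_{i_1\dots i_{j-1}}\,,
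$$
and the Cauchy--Schwarz inequality gives~\eqref{coerc}.
\end{proof}

\begin{prop}\label{flat}
If $\et k$ vanishes at a point, so does $\B$.
\end{prop}

\begin{proof}
Let $\nu$ be normal at $p$, and let $X$ be a unit eigenvector of $\langle\B,\nu\rangle$ with eigenvalue $\kappa$. Extend $\nu$ to a normal field whose derivative at $p$ is tangential, so that $\partial_X\nu=-\kappa X$. Differentiating $\nabla\eta(\varphi+s\nu)=2s\nu$ along $X$, we obtain for small $s$
$$
\nabla^2\eta(\varphi(p)+s\nu)(X,X)=\frac{-2s\kappa}{1-s\kappa}\,.
$$
Taking $k-2$ derivatives at $s=0$ gives
$$
\et k(\nu,\dots,\nu,X,X)=-2(k-2)!\,\kappa^{k-2}.
$$
So, if $\et k(p)=0$, all the eigenvalues of every $\langle\B(p),\nu\rangle$ are zero.
\end{proof}

\begin{rem}
The first part of Proposition~\ref{struct} is a coarse form of the recursion in~\cite[Proposition~2.2]{EM}. The Hessian of $\eta$ along normal lines was computed by Ambrosio and Soner~\cite{AS}, and the last formula above is obtained in~\cite{EM} from the recursion.
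\end{rem}

We measure the regularity of an immersion by the quantity
$$
K(\varphi)=\max_M\,\max_{3\leq j\leq2k}|\et j|^{1/(j-2)}\,,
$$
which satisfies $K(\lambda\varphi)=K(\varphi)/\lambda$. The {\em slope} of an $n$--plane in $\R^n\times\R^m$ is the norm of the linear map having it as graph, and is infinite if there is no such map. The next statement is an elementary case of Langer's graph lemma~\cite{L}.

\begin{prop}\label{graph}
For every $\delta\in(0,1]$ there are $r,C>0$, depending only on $n,m,k,\delta$, with the following property. Suppose that $K(\varphi)\leq1$ and that the tangent plane at $p$ has slope at most $\delta/2$. Then $\varphi$ maps a neighborhood of $p$ diffeomorphically onto the graph of a function $u$, defined on the disc of radius $3r$ centered at the projection of $\varphi(p)$ on $\R^n$, and
$$
|\partial u|\leq\delta\,,\qquad|\partial^lu|\leq C\quad\text{for }2\leq l\leq2k-1\,.
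$$
\end{prop}

\begin{proof}
Consider first any piece of $\varphi$ parametrized as $(y,u(y))$ with $|\partial u|\leq1$. Pairing $(0,z)$ with the normal vector $(-(\partial u)^{\mathrm t}z,z)$ shows that $|(0,z)^\perp|\geq|z|/\sqrt2$. Hence~\eqref{affine} and~\eqref{coerc} give
$$
|\partial^{j-1}u|\leq C\bigl(|\et j|+|b_j|\bigr)\,.
$$
By induction on $j$, it follows that $|\partial^lu|\leq C$ for $2\leq l\leq2k-1$.

It remains to bound the radius from below. Let $\Phi:M\to\R^n$ be the projection of $\varphi$, and let $W\subset M$ be the open set where the slope is less than $\delta$. On $W$ the map $\Phi$ is a local diffeomorphism. So, on a disc centered at $\Phi(p)$, it has at most one smooth right inverse $\chi$ with values in $W$ and $\chi(\Phi(p))=p$. Let $R$ be the largest radius for which $\chi$ exists, and write $\varphi\circ\chi=(y,u)$. By the first part, $|\partial u|\leq\delta/2+CR$.

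If $CR<\delta/2$, then $\chi$ is Lipschitz with values in a compact subset of $W$. It extends to the closed disc and then, by the inverse function theorem, to a larger disc, which is a contradiction. Thus we can take $3r=\delta/(2C)$.
\end{proof}

\section{The Gradient Flow and Its Regularity}\label{flow}

We set $d=k-1$. Dilations change the weight of the volume term, so we consider, for $\theta\in(0,1]$, the functionals
$$
\G_{k,\theta}(\varphi)=\int_M\theta+|\et k|^2\,d\mu\,.
$$
By~\eqref{affine}, in a chart the Lagrangian is
$$
F=\bigl(\theta+|a_k(\partial\varphi)\,\partial^d\varphi+b_k|^2\bigr)\sqrt{\det g}\,.
$$
Integration by parts gives $\frac{d}{ds}\G_{k,\theta}(\varphi+sX)|_{s=0}=\int_M\langle\E_\theta,X\rangle\,d\mu$, where
$$
\E_\theta=\frac1{\sqrt{\det g}}\sum_{|\alpha|\leq d}(-1)^{|\alpha|}\,\partial^\alpha\frac{\partial F}{\partial(\partial^\alpha\varphi)}\,.
$$
The integral identity determines $\E_\theta$. Hence this field is globally defined, is normal, and commutes with reparametrizations and rigid motions.

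Derivatives of order $2d$ enter $\E_\theta$ only through the Hessian of $F$ with respect to $\partial^d\varphi$, and this Hessian depends on $\partial\varphi$ alone. Therefore
\begin{equation}\label{euler}
\E_\theta=(-1)^d\sum_{|\alpha|=2d}S_\alpha(\partial\varphi)\,\partial^\alpha\varphi+R(\theta,\partial\varphi,\dots,\partial^{2d-1}\varphi)\,,
\end{equation}
with $S_\alpha$ and $R$ smooth and $R$ affine in $\theta$. By~\eqref{coerc}, the symbol $S(\xi)=\sum S_\alpha\xi^\alpha$ satisfies
\begin{equation}\label{symbol}
\langle S(\xi)v,v\rangle=2\,|a_k(\xi^{\otimes d}\otimes v)|^2\geq8\,|\partial\varphi|^{-2d}\,|\xi|^{2d}\,|v^\perp|^2.
\end{equation}
We need nothing more about the form of the first variation.

A {\em flow} of $\G_{k,\theta}$ is a smooth family of immersions $\varphi_t$ with $\partial_t\varphi=-\E_\theta(\varphi)$. When $\theta=1$ we drop the subscript. By~\eqref{scal}, with $\theta=\lambda^{4-2k}$ we have $\G_{k,\theta}(\lambda\varphi)=\lambda^{n+4-2k}\G_k(\varphi)$, hence $\E_\theta(\lambda\varphi)=\lambda^{1-2d}\E(\varphi)$. Consequently, if $\varphi_t$ is a flow of $\G_k$ and $\lambda\geq1$, then
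\begin{equation}\label{resc}
s\mapsto\lambda\,\varphi_{t_0+\lambda^{-2d}s}\quad\text{is a flow of $\G_{k,\theta}$, with }\theta=\lambda^{4-2k}\leq1\,.
\end{equation}

Next we write the flow as a graph over an immersion $\psi$ with normal bundle $N$. Let $u$ be a time--dependent section of $N$ such that $\psi+u$ is an immersion with tangent spaces complementary to the fibers of $N$. Let $\Pi$ be the projection on $N$ along these tangent spaces. The system
\begin{equation}\label{normal}
\partial_tu=-\Pi\,\E_\theta(\psi+u)
\end{equation}
says exactly that $Y=\partial_tu+\E_\theta(\psi+u)$ is tangent to $\psi+u$. So, given diffeomorphisms $\sigma_t$, the family $(\psi+u_t)\circ\sigma_t$ is a flow if and only if $u$ solves~\eqref{normal} and $\sigma_t$ is generated by $-Y$.

We use the standard local existence theorem in the form given in~\cite[Theorem~1.1]{H}.

\begin{teo}\label{short}
Let $P$ be a smooth differential operator of order $2d$, defined on a $C^{2d}$--open set of sections of a Euclidean vector bundle over a closed manifold. Suppose that its linearization at a smooth section $u_0$ has principal part $-(-1)^d\sum_{|\alpha|=2d}A_\alpha\partial^\alpha$ and that, for some $c>0$ and all $\xi,z$,
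\begin{equation}\label{LH}
\sum_{|\alpha|=2d}\xi^\alpha\langle A_\alpha z,z\rangle\geq c\,|\xi|^{2d}|z|^2.
\end{equation}
Then $\partial_tu=P(u)$, $u(0)=u_0$, has a unique smooth solution for a short time.
\end{teo}

At $u=0$ the projection $\Pi$ is orthogonal, so~\eqref{symbol} gives~\eqref{LH} for system~\eqref{normal}. This yields a flow starting from $\psi$. It is unique because, by the tubular neighborhood theorem, every such flow has for small times the form $(\psi+u_t)\circ\sigma_t$ with $u_0=0$ and $\sigma_0=\mathrm{id}$. Hence $\psi$ has a unique maximal flow, defined on an interval $[0,T)$.

\begin{teo}[Eminenti--Mantegazza]\label{main}
Let $k>[n/2]+2$. The flow $\varphi_t$ of $\G_k$ starting from any smooth immersion $\psi:M\to\R^{n+m}$ exists and is smooth for all $t\geq0$.

Moreover, every sequence $t_i\to+\infty$ has a subsequence for which there are diffeomorphisms $\sigma_i$ of $M$ and points $x_i\in\R^{n+m}$ such that $\varphi_{t_i}\circ\sigma_i-x_i$ converges smoothly to an immersion which is a critical point of $\G_k$.
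\end{teo}

We prepare the proof with a local estimate. When $\psi(y)=(y,0)$ is a flat disc, $\Pi(v',v'')=v''-\partial u\,v'$, and by~\eqref{euler} system~\eqref{normal} becomes
\begin{equation}\label{pde}
\partial_tu+(-1)^d\sum_{|\alpha|=2d}A_\alpha(\partial u)\,\partial^\alpha u=f(\theta,\partial u,\dots,\partial^{2d-1}u)\,,
\end{equation}
with $A_\alpha$ and $f$ smooth and $f$ affine in $\theta$. Condition~\eqref{LH} holds at $\partial u=0$ by~\eqref{symbol}. By continuity, we can fix $c>0$ and $\delta\in(0,1]$, depending only on $n,m,k$, such that it holds whenever $|\partial u|\leq\delta$.

Let $Q_\rho=D_\rho\times(-\rho^{2d},0]$, and let $\|w\|_\rho$ be the supremum of $\|w(\cdot,t)\|_{C^{0,1/2}(D_\rho)}$ over $t\in(-\rho^{2d},0]$. The following is the interior Schauder estimate for linear systems, see~\cite[Theorem~2.2]{DZ}. It is stated there for $\rho=4\rho'$, and a covering gives the general case.

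\begin{teo}\label{schauder}
Let $0<\rho'<\rho\leq1$, and let $w:Q_\rho\to\R^m$ be a smooth solution of
$$
\partial_tw+(-1)^d\sum_{|\alpha|=2d}A_\alpha(y,t)\,\partial^\alpha w=h\,,
$$
where the coefficients satisfy~\eqref{LH} and $\|A_\alpha\|_\rho\leq L$. Then
$$
\|\partial^{2d}w\|_{\rho'}\leq C\Bigl(\|h\|_\rho+\sup_{Q_\rho}|w|\Bigr)\,,
$$
with $C$ depending only on $n,m,d,c,L,\rho,\rho'$.
\end{teo}

\begin{prop}\label{smooth}
There are positive constants $\rho,C_0,C_1,\dots$, depending only on $n,m,k$, with the following property. Let $\varphi_t$ be a flow of $\G_k$ on $[0,T)$, let $\lambda\geq1$ and $t_0\in[\lambda^{-2d},T)$, and suppose that $K(\varphi_t)\leq\lambda$ for all $t\leq t_0$. Then for every $p\in M$, after a rigid motion taking $\lambda\varphi_{t_0}(p)$ to the origin, $\lambda\varphi_{t_0}$ maps a neighborhood of $p$ diffeomorphically onto the graph of a function $u:D_\rho\to\R^m$ with
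$$
|\partial u|\leq1\,,\qquad|\partial^lu|\leq C_l\quad\text{for every }l\geq0\,.
$$
\end{prop}

\begin{proof}
Rescale as in~\eqref{resc} and keep the name $\varphi_t$. We now have a flow of $\G_{k,\theta}$ on $[-1,0]$, with $\theta\leq1$ and $K(\varphi_t)\leq1$.

At any point and time we can apply Proposition~\ref{graph} over the tangent plane. By~\eqref{euler}, $\E_\theta$ and $\partial\E_\theta$ involve derivatives of order at most $2d+1=2k-1$, so they are bounded in that chart. Hence
\begin{equation}\label{speed}
|\partial_t\varphi|\leq C\,,\qquad|\partial_t\,d\varphi(X)|\leq C\,|d\varphi(X)|\quad\text{for all }X\in TM\,.
\end{equation}
Thus both the point $\varphi_t(p)$ and the tangent plane at $p$ move with bounded speed.

Arrange that $\varphi_0(p)=0$, with tangent plane $\R^n\times\{0\}$. By~\eqref{speed} there is $\tau\in(0,1]$, depending only on $n,m,k$, such that for $t\in[-\tau,0]$ we have $|\varphi_t(p)|\leq r$ and the tangent plane at $p$ has slope at most $\delta/2$. Proposition~\ref{graph} then provides graphs $u(\cdot,t)$ over discs containing $D_{2r}$. Each comes from the unique local inverse through $p$ of the projection, so $u$ is smooth in $(y,t)$ by the implicit function theorem. Choose $\rho\leq1/2$ with $Q_{2\rho}\subset D_{2r}\times[-\tau,0]$. On $Q_{2\rho}$ the function $u$ solves~\eqref{pde}, satisfies $|\partial u|\leq\delta$, and has bounded space derivatives of orders $0,\dots,2d$.

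Set $\rho_l=(1+2^{-l})\rho$. We claim that, for every $l\geq0$, the norms $\|\partial^ju\|_{\rho_l}$ with $j\leq2d-1+l$ are bounded in terms of $n,m,k,l$. This has just been shown for $l=0$. Assume it for $l$, and apply to~\eqref{pde} a derivative $\partial^\beta$ with $|\beta|=l$. Then $w=\partial^\beta u$ solves
$$
\partial_tw+(-1)^d\sum_{|\alpha|=2d}A_\alpha(\partial u)\,\partial^\alpha w=h\,,
$$
where $h$ is a smooth function of $\theta\in[0,1]$ and of $\partial u,\dots,\partial^{2d-1+l}u$. So $\|h\|_{\rho_l}$, $\|A_\alpha(\partial u)\|_{\rho_l}$ and $\sup|w|$ are bounded, and Theorem~\ref{schauder} gives the claim for $l+1$. The function $u(\cdot,0)$ on $D_\rho$ has the required properties.
\end{proof}

The last result we quote is the Langer--Breuning compactness theorem, in the special case of~\cite[Theorem~1.3]{B} where the images are uniformly bounded.

\begin{teo}\label{compact}
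Let $\varphi_i:M\to\R^{n+m}$ be smooth immersions of a closed manifold, with images in a fixed ball and uniformly bounded volumes. Suppose that the second fundamental forms, and their covariant derivatives of each order, are bounded uniformly in $i$. Then, after composition with suitable diffeomorphisms of $M$, a subsequence converges smoothly to an immersion.
\end{teo}

\begin{proof}[Proof of Theorem~\ref{main}]
Along the maximal flow,
\begin{equation}\label{energy}
\frac d{dt}\G_k(\varphi_t)=-e(t)\,,\qquad e(t)=\int_M|\E|^2\,d\mu_t\,,
\end{equation}
so $\G_k(\varphi_t)\leq\G_k(\psi)$.

\smallskip
{\em Step 1: $K(\varphi_t)$ is bounded on $[0,T)$.} This function is continuous. If it is unbounded, there is an increasing sequence of positive times $t_i$ with
$$
\lambda_i=K(\varphi_{t_i})=\max_{t\leq t_i}K(\varphi_t)\to+\infty\,.
$$
Passing to a subsequence, there are an index $j\in\{3,\dots,2k\}$ and points $p_i$ such that the immersion $\lambda_i\varphi_{t_i}$ has $|\et j(p_i)|=1$. For large $i$, Proposition~\ref{smooth} describes $\lambda_i\varphi_{t_i}$ near $p_i$ as the graph of a function $u_i$ on $D_\rho$, with uniform bounds on all derivatives. A subsequence of the $u_i$ converges locally smoothly to a function $u$. By~\eqref{affine}, the tensors $\et j$ and $\et k$ of the graphs converge locally uniformly. In particular, the graph of $u$ has $|\et j|=1$ at the origin.

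On the other hand, by~\eqref{scal} and since $2k-4>n$,
$$
\int_{\operatorname{graph}u_i}|\et k|^2\,d\mu\leq\lambda_i^{\,n+4-2k}\,\G_k(\psi)\to0\,.
$$
So $\et k$ vanishes on the graph of $u$, which is an affine disc by Proposition~\ref{flat}. The squared distance from a plane is a quadratic polynomial, hence $\et j=0$. This is a contradiction.

\smallskip
We can now fix $\lambda\geq1$ larger than $\sup_tK(\varphi_t)$ and such that $t_0=\lambda^{-2d}<T$. Proposition~\ref{smooth}, applied with this $\lambda$, shows the following.
\begin{itemize}
\item[$(*)$] For $t\in[t_0,T)$, near each point $\varphi_t$ is a graph over a disc of radius $\rho/\lambda$, with slope at most one and with derivatives of each order bounded independently of the point and of $t$.
\end{itemize}
By~\eqref{euler}, all the derivatives of $\E$ are uniformly bounded in these graph charts too.

\smallskip
{\em Step 2: $T=+\infty$.} Near any point, and at any time $t\in[t_0,T)$, we can write $\E=V\circ\varphi_t$, where $V$ is the expression of $\E$ in the graph chart composed with the orthogonal projection on the base plane. The derivatives of $V$ of each order are uniformly bounded. This gives~\eqref{speed} on $[t_0,T)$. By the chain rule it also gives, in a fixed finite atlas of $M$ and for $l\geq1$,
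$$
|\partial_t\partial^l\varphi|\leq C_l\,|\partial^l\varphi|+C_l\Bigl(1+\sum_{1\leq j<l}|\partial^j\varphi|\Bigr)^l.
$$
Suppose that $T<+\infty$. Gronwall's lemma and induction on $l$ bound every $\partial^l\varphi$, and hence every $\partial_t\partial^l\varphi$. So $\varphi_t$ converges smoothly as $t\to T$. The limit is an immersion, because~\eqref{speed} implies $|d\varphi_t(X)|\geq e^{-CT}|d\varphi_{t_0}(X)|$. Restarting the flow from it, we contradict the maximality of $T$.

\smallskip
{\em Step 3: subconvergence.} Fix $t\geq t_0$ and use a graph chart of $\varphi_t$ as a time--independent chart of $M$. At time $t$, all the derivatives $\partial_t\partial^l\varphi=-\partial^l\E$ are uniformly bounded. By~\eqref{euler} so is $\partial_t\E$, and the same holds for $\partial_t\log\det g$. As the volume is at most $\G_k(\psi)$, the function $e$ is Lipschitz on $[t_0,+\infty)$. It is integrable by~\eqref{energy}, hence $e(t)\to0$.

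By $(*)$, every intrinsic ball of radius $2\rho/\lambda$ has volume at least that of $D_{\rho/\lambda}$. The volume bound therefore limits the number of disjoint such balls along a minimizing geodesic, so the diameter of $(M,g_t)$ is uniformly bounded. Again by $(*)$, so are $\B$ and each of its covariant derivatives.

Given $t_i\to+\infty$, choose $x_i\in\varphi_{t_i}(M)$ and apply Theorem~\ref{compact} to $\varphi_{t_i}-x_i$. The limit immersion satisfies $\int_M|\E|^2\,d\mu=\lim e(t_i)=0$, so it is a critical point of $\G_k$.
\end{proof}

The distance function entered the proof in three ways: through the affine structure~\eqref{affine} with the inequality~\eqref{coerc}, through the homogeneity~\eqref{scal}, and through Proposition~\ref{flat}. The assumption $2k-4>n$ was used only once, in Step~1.

We close with the functionals $\int_M1+\varepsilon|\nabla^k\eta|^2\,d\mu$, which De~Giorgi proposed as approximations of the volume. For each $\varepsilon>0$, a dilation and a linear change of time turn their flow into that of $\G_k$, so Theorem~\ref{main} covers them as well. Bellettini, Mantegazza and Novaga~\cite{BMN} proved that, as $\varepsilon\to0$, these flows converge to the mean curvature flow up to its first singular time. The bound of Step~1 depends on $\varepsilon$, and gives no information on what happens after that time.

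\end{document}
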